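\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\LL}{\mathcal L}

\begin{document}

\begin{center}
{\Large{\bf Multifractals via recurrence times: how many returns ?}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

This letter takes up the question raised by J.-R. Chazottes and S. Galatolo in \cite{CG}.
Commenting on an analysis of the Lorenz attractor by recurrence times \cite{GE,HJ}, they warned
that this method is sound for the pointwise dimension of hyperbolic systems, but may give wrong
generalized dimensions.

Our purpose is to show that the method can be {\em repaired}, and to find the price.
Instead of the first return to a ball of radius $r$, one waits for the $K$-th return and divides
the time by $K$. We prove that a number of returns of order $\log(1/r)$ gives the generalized
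dimensions exactly, and that in general a smaller order does not. The only mixing hypothesis is
exponential decay of two-point correlations, so the result applies to the Lorenz attractor itself.
For expanding maps we also find the exact number of returns needed.

Let $T$ be a Lipschitz map of a compact metric space $X$ and $\mu$ an invariant probability
measure. Restricting $T$ if necessary, we assume that $\mu$ has full support. An experiment sees
only an observation of the state. So, as in \cite{RS}, we fix a Lipschitz map $\pi$ from $X$ to a
doubling metric space, that is, one where each ball is covered by a bounded number of balls of half
the radius. For instance $\pi$ may be a delay map into $\mathbb R^d$, or the identity if $X$ is a
subset of a compact manifold. Put
\[
B(x,r)=\{y: d(\pi y,\pi x)<r\},\qquad \mu_r(x)=\mu(B(x,r)).
\]
Let $\tau^K_B(x)$ be the $K$-th integer $n\ge1$ such that $T^nx\in B$, and write
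$\tau_B=\tau_B^1$ and $\tau^K_r(x)=\tau^K_{B(x,r)}(x)$. For $q\ne1$ and an integer-valued function
$K=K(r)\ge1$, consider
\[
M_r(q)=\int\mu_r(x)^{q-1}\,d\mu(x),\qquad
Z_r(q)=\int\Big(\frac{K}{\tau_r^K(x)}\Big)^{q-1}d\mu(x).
\]
The generalized dimensions $D^+(q)$ and $D^-(q)$ are the upper and lower limits of
$\log M_r(q)/((q-1)\log r)$ as $r\to0$. The same limits with $Z_r$ in place of $M_r$ define the
recurrence dimensions $R_K^\pm(q)$. The classical ansatz \cite{JKLPS} is that $R_1^\pm=D^\pm$.

At a typical point, the first return time does give the pointwise dimension, for hyperbolic
equilibrium states \cite{BS} and under rapid mixing \cite{S}; see \cite{G} for hitting times.
For moments the known results are mostly {\em negative} \cite{HLMV}. Mantica \cite{M} proved
general inequalities between $R_1^\pm$ and $D^\pm$. For equilibrium states on a shift, with
cylinders as balls, the hitting-time spectrum departs from that of the measure at $q=2$ \cite{CU}.
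Abadi, Amorim, Chazottes and Gallo \cite{AACG} showed that the return-time spectrum does so at a
critical value in $(1,2]$.

More recently, the large deviations of these times were determined on shift spaces \cite{CR}.
For balls there are large deviation bounds \cite{CRS} and a study of the breakdown at $q=2$
\cite{CFMVY}. The dimensions of integer order $q\ge2$ can be obtained in another way, from the
shortest distance between $q$ orbits \cite{BR}. The idea of waiting for several returns is a
temporal version of the fixed-mass method \cite{BP}; for independent samples with a density, the
$K$-th nearest neighbour gives the R\'enyi entropies of order $q<K+1$ \cite{LPS}. The $K$-th return
to a {\em fixed} set was studied in \cite{CL}. We know of no earlier theorem recovering the whole
spectrum from return times.

We assume throughout that there are $C_0,\beta>0$ such that, for all Lipschitz functions $f,g$ and
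all $n\ge0$,
\begin{equation}\tag{EM}
\Big|\int f\cdot g\circ T^n\,d\mu-\int f\,d\mu\int g\,d\mu\Big|\le C_0e^{-\beta n}\|f\|\,\|g\|,
\end{equation}
where $\|f\|=\sup|f|+\mathrm{Lip}(f)$. For $q\le0$ we also use the following condition, which makes
$D^+(q)$ finite: for some $\alpha>0$,
\begin{equation}\tag{P}
\mu_r(x)\ge r^\alpha\quad\text{for all $x\in X$ and all small $r$.}
\end{equation}
Call $q\neq1$ {\em admissible} if $q>0$ or if (P) holds.

\begin{theorem}\label{main}
(a) For every admissible $q$ there is $\kappa_q$ such that, whenever $K(r)\ge\kappa_q\log(1/r)$,
\[
R_K^+(q)=D^+(q)\quad\text{and}\quad R_K^-(q)=D^-(q).
\]
If $q>0$, then moreover $|\log Z_r(q)-\log M_r(q)|\le|q-1|\log\log(1/r)+O(1)$.

(b) Suppose that $\pi$ is the identity, (P) holds, $T$ has a periodic point and
$\inf_{q>1}D^-(q)>0$. Then $R_K^\pm(q)=D^\pm(q)$ for all $q\ne1$ if and only if
$K(r)/\log(1/r)\to\infty$.
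\end{theorem}

All the hypotheses of (b) hold for the equilibrium state of a H\"older potential on an infinite
mixing basic set of an Axiom A diffeomorphism, in any dimension; this follows from the Gibbs
property and the decay of correlations in \cite{Bo}. Exponential decay for H\"older observables,
hence (EM), is also known for the SRB measure of the Benedicks--Carleson H\'enon attractors
\cite{BY}, and for that of the classical Lorenz flow \cite{AM}, sampled at any fixed time step.
For these two we do not check (P), so we obtain every $q>0$, $q\ne1$. No conformality, product
structure or existence of the dimensions is required.

The next theorem says that the repaired ansatz holds off a very small set, and that one orbit is
enough to use it.

\begin{theorem}\label{orbit}
Suppose that $K(r)/\log(1/r)\to\infty$.

(a) For all $\eps,p>0$, outside a set of $x$ of measure $O(r^p)$,
\begin{equation}\label{sandwich}
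\frac{r^{\eps}}{\mu_{5r}(x)}\le\frac{\tau_r^K(x)}{K}\le\frac{r^{-\eps}}{\mu_{r/5}(x)}.
\end{equation}

(b) For every admissible $q$ there is $\gamma_q$ with the following property. Let
$\gamma>\gamma_q$, $N=\lceil r^{-\gamma}\rceil$ and
\[
\widehat Z_r(q,x)=\frac1N\sum_{i=0}^{N-1}\Big(\frac{K}{\tau_r^K(T^ix)}\Big)^{q-1}.
\]
For almost every $x$, the upper and lower limits of $\log\widehat Z_r(q,x)/((q-1)\log r)$ along
$r=2^{-j}$ are $D^+(q)$ and $D^-(q)$. Under (P) one can take $\gamma_q=\alpha$ for all $q$.
\end{theorem}

Finally we describe the critical regime. Let $X$ be infinite and doubling, and let $\pi$ be the
identity. Call $T$ {\em expanding} if it is open and topologically mixing, and there are
$\lambda>1$, $\xi>0$ with $d(Tx,Ty)\ge\lambda d(x,y)$ whenever $d(x,y)\le\xi$. Mixing repellers
with an adapted metric and one-sided mixing subshifts of finite type are examples. Let $\mu$ be
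the equilibrium state of a H\"older potential $\varphi$, normalized so that the operator
$\LL g(y)=\sum_{Tx=y}e^{\varphi(x)}g(x)$ fixes the constants. Write
$S_n\varphi=\sum_{t<n}\varphi\circ T^t$. For a periodic point $p$ of least period $m$ put
\[
\chi(p)=-S_m\varphi(p),\qquad d_\mu(p)=\lim_{r\to0}\frac{\log\mu_r(p)}{\log r}.
\]
The factor $e^{-\chi(p)}$ is the probability of an immediate return near $p$, familiar from
\cite{H}. We assume that the limits $d_\mu(p)$ exist. They do on a smooth conformal repeller,
where $d_\mu(p)=\chi(p)/\log\|D_pT^m\|$.

\begin{theorem}\label{crit}
In this setting, let $K(r)/\log(1/r)\to\kappa\in(0,\infty)$. Then for every $q>1$,
\[
R_K^\pm(q)=\min\Big\{D^\pm(q),\ \frac{\Gamma(\kappa)}{q-1}\Big\},\qquad
\Gamma(\kappa)=\min_{p\ \mathrm{periodic}}\big(d_\mu(p)+\kappa\chi(p)\big).
\]
\end{theorem}

Thus, when $D^+(q)=D^-(q)=D(q)$, the method gives the right value exactly when
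$\kappa\ge\sup_p\,((q-1)D(q)-d_\mu(p))/\chi(p)$. For the doubling map of the circle with Lebesgue
measure, $\Gamma(\kappa)=1+\kappa\log2$, so a given $q>2$ requires $(q-2)\log_2(1/r)$ returns to
leading order.

\medskip

We turn to the proofs. Radii are always small. The letters $c,C$ denote positive constants which
may change from line to line, but do not depend on the radius, the centre or $K$. For a set $B$ of
positive measure, the induced map $T_B$ preserves $\mu|_B$, and
$\tau_B^K=\sum_{i<K}\tau_B\circ T_B^i$ on $B$. Kac's lemma then gives
$\int_B\tau_B^K\,d\mu\le K$.

Let $L\ge2$ be a Lipschitz constant of $T$, and fix an integer $H\ge1$ with
$e^{\beta H}\ge16e^\beta L^2$. Given $z$ and $\rho$, we use as in \cite{S,G} a Lipschitz cut-off
$f$, with $1_{B(z,\rho)}\le f\le1_{B(z,2\rho)}$ and $\mathrm{Lip}(f)\le\mathrm{Lip}(\pi)/\rho$.
For $I\subset\{0,\dots,\sigma\}$ we have
\begin{equation}\label{norm}
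\Big\|\prod_{t\in I}f\circ T^t\Big\|\le1+2L^\sigma\,\mathrm{Lip}(f)\le\rho^{-2}L^\sigma,
\end{equation}
and the same holds with $1-f$ in place of $f$. So (EM) decouples two groups of times whose distance
is large compared with their lengths. The main point is that {\em every} long enough list of returns
contains a sublist which can be decoupled in this way, one time after another. This is a Ramsey-type
statement of a familiar kind (compare \cite{BM}), and it replaces a hypothesis of multiple mixing.

\begin{lemma}\label{fast}
Let $k\ge2$ be an integer and $\alpha>0$. There are $\kappa$ and $C$ such that, for $B=B(z,\rho)$,
$b=\max(\mu_{2\rho}(z),\rho^\alpha)$, all $K\ge\kappa\log(1/\rho)$ and all $u>0$,
\[
\mu\{x\in B:\tau_B^K(x)\le Ku\}\le Cb\,\big(ub\log(1/\rho)\big)^{k-1}.
\]
\end{lemma}

\begin{proof}
Let $W=\lceil2\beta^{-1}(\alpha k+5)\log(1/\rho)\rceil$ and $J=4H+1$. A {\em $1$-chain} is a single
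integer. A {\em $(j+1)$-chain} is a $j$-chain $I$ together with an integer outside its convex hull,
at distance at least $\max(2H\operatorname{diam}I,W)$ from $I$.

We claim that a finite set of at least $J^{j-1}$ integers, at mutual distances at least $W$,
contains a $j$-chain. This is clear for $j=1$. For $j\ge2$, let $\sigma>0$ be the diameter of the set
and divide its convex hull into $J$ closed intervals of length $\sigma/J$. One of them contains at
least $J^{j-2}$ points, hence by induction a $(j-1)$-chain, of diameter at most $\sigma/J$. One of
the two extreme points of the set lies at distance at least $(J-1)\sigma/(2J)=2H\sigma/J$ from that
interval. Adding this point gives a $j$-chain.

For a finite set $I$ of integers let $P(I)=\int\prod_{t\in I}f\circ T^{t-\min I}d\mu$. When a point
is added to a chain $I$ of diameter $\sigma$, on either side, its distance to $I$ is at least
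$H\sigma+W/2$. By (EM) and (\ref{norm}), the new chain $I'$ satisfies
\[
P(I')\le P(I)\int f\,d\mu+C_0\rho^{-4}L^\sigma e^{-\beta(H\sigma+W/2)}
\le P(I)\int f\,d\mu+C_0\rho^{\alpha k+1}.
\]
Since $\int f\,d\mu\le\min(b,1)$, every $k$-chain has $P(I)\le2b^k$ when $\rho$ is small. There are
at most $n^{k-1}$ such chains in $[0,n]$ containing $0$. Hence the set $F_n\subset B$ of points
which visit $B$ at all the times of one of them has measure at most $2n^{k-1}b^k$.

Put $K_0=WJ^{k-1}$. Let $x\in B$ have visit times $0=t_0<t_1<\dots<t_{K_0}\le n$. The times
$t_0,t_W,t_{2W},\dots,t_{K_0}$ contain a $k$-chain. If its least element is $t_{iW}$, then
$T_B^{iW}x\in F_n$. As $T_B$ preserves $\mu|_B$,
\begin{equation}\label{K0}
\mu\{x\in B:\tau_B^{K_0}(x)\le n\}\le2(J^{k-1}+1)\,n^{k-1}b^k.
\end{equation}
Finally let $K\ge K_0$ and $j=\lfloor K/K_0\rfloor\ge K/(2K_0)$. If $\tau_B^K(x)\le Ku$, at least
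half of the $j$ numbers $\tau_B^{K_0}(T_B^{iK_0}x)$, $0\le i<j$, are at most $4K_0u$. By invariance
and Markov's inequality, the measure of such $x$ is at most twice the left side of (\ref{K0}) with
$n=4K_0u$. Since $K_0=O(\log(1/\rho))$, the lemma follows.
\end{proof}

The second lemma controls late returns.

\begin{lemma}\label{slow}
Let $p\ge1$, $B=B(z,2\rho)$ and $a=\mu_\rho(z)$. For all $K\ge1$,
\[
\int_B\Big(\frac{\tau_B^K}{K}\Big)^pd\mu\le\int_X\tau_B^p\,d\mu
\le C_p\Big(\frac1a\log\frac1{\rho a}\Big)^p.
\]
\end{lemma}

\begin{proof}
The first inequality follows from convexity and invariance under $T_B$. For the second, let
$G_n=\prod_{t<n}(1-f\circ T^t)$ and $g_n=\int G_n\,d\mu$, so that $\mu\{\tau_B>n\}\le g_n$. Choose
a positive integer $V=O(\log(1/\rho a))$ with $C_0\rho^{-4}\sum_{|t|\ge V}e^{-\beta|t|}\le a$.

Write $\bar f=\int f\,d\mu\ge a$. Each covariance of $f$ and $f\circ T^t$ is at most $\bar f$ in
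modulus, so by (EM) the variance of $S_nf$ is at most $2Vn\bar f$. Since $G_n\le e^{-S_nf}$,
Chebyshev's inequality gives $g_n\le e^{-na/2}+8V/(na)$. Thus $g_{n_0}\le1/8$ for
$n_0=\lceil100V/a\rceil$. For $n\ge n_0$, (EM) and (\ref{norm}) give
\[
g_{(H+1)n}\le\int G_n\cdot G_n\circ T^{Hn}d\mu
\le g_n^2+C_0\rho^{-4}L^{2n}e^{-\beta Hn}\le g_n^2+16^{-n}.
\]
Let $n_j=(H+1)^jn_0\ge2^j+1$. By induction $g_{n_j}\le\frac12\,4^{-2^j}$. Therefore
\[
\int\tau_B^p\,d\mu\le n_0^p\Big(1+\sum_{j\ge0}(H+1)^{(j+1)p}\,4^{-2^j}\Big).\qedhere
\]
\end{proof}

To pass from fixed balls to balls centred at the starting point, we cut $X$ into {\em cells of
scale $\rho$}. Take a maximal set of centres $z$ whose images under $\pi$ are at mutual distances
at least $\rho$, and a measurable partition of $X$ into sets $Q_z$ with
$B(z,\rho/2)\subset Q_z\subset B(z,\rho)$. By the doubling property there are at most
$\rho^{-\delta}$ cells, for a fixed $\delta\ge1$. Also, for each fixed $t$, a ball $B(z,t\rho)$
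meets a bounded number of cells, and a cell meets a bounded number of these balls. We write
$\ell=\log(1/r)$, and for $q>0$ we set
\[
\alpha_q=1+\delta\max(q,1/q).
\]

\begin{proof}[Proof of Theorem \ref{main}]
{\em Part (a) for $q>0$.} Take cells of scale $\rho=r/2$ and put
\[
B_z=B(z,3\rho),\quad a_z=\mu(Q_z),\quad b_z=\max\big(\mu_{6\rho}(z),(3\rho)^{\alpha_q}\big),\quad
\Sigma=\sum_za_z^q.
\]
For $x\in Q_z$ we have $Q_z\subset B(x,r)\subset B_z$, hence
\begin{equation}\label{incl}
a_z\le\mu_r(x)\le b_z,\qquad\tau^K_{B_z}(x)\le\tau_r^K(x)\le\tau^K_{Q_z}(x).
\end{equation}
We first recall why $M_r(q)$ is comparable to $\Sigma$ (see \cite{BGT}). We have
$\Sigma\ge\rho^{\delta(q-1)}$ if $q>1$, and $\Sigma\ge1$ if $q<1$. With the bounded overlap and the
choice of $\alpha_q$, this gives $\sum_zb_z^q\le C_1\Sigma$. Call $z$ {\em good} if $a_z\ge c_1b_z$,
where $c_1^q=1/(2C_1)$. The other cells contribute at most half of $\Sigma$, so
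$\sum_{\rm good}a_z^q\ge\Sigma/2$. Now (\ref{incl}) gives $\Sigma\le M_r(q)\le\sum_zb_z^q$ if $q>1$,
and $\sum_{\rm good}a_zb_z^{q-1}\le M_r(q)\le\Sigma$ if $q<1$. In both cases
\begin{equation}\label{MS}
c\Sigma\le M_r(q)\le C\Sigma.
\end{equation}
Next, as in \cite{M}, we apply Kac's lemma and Jensen's inequality on each cell. With (\ref{incl})
they give, for every $K$,
\begin{equation}\label{kac}
Z_r(q)\ge\Sigma\quad(q>1),\qquad Z_r(q)\le\Sigma\quad(0<q<1).
\end{equation}

The reverse bounds come from Lemma \ref{fast}, applied to $B_z$ with exponent $\alpha_q$. If $q>1$,
take an integer $k>q$. Then
\begin{align*}
\int_{B_z}\Big(\frac K{\tau^K_{B_z}}\Big)^{q-1}d\mu
&=(q-1)\int_0^\infty u^{-q}\,\mu\{x\in B_z:\tau^K_{B_z}\le Ku\}\,du\\
&\le Cb_z\int_0^\infty u^{-q}\min\big(1,(ub_z\ell)^{k-1}\big)\,du\le C\ell^{q-1}b_z^q.
\end{align*}
Summing over $z$ gives $Z_r(q)\le C\ell^{q-1}\Sigma$. If $0<q<1$, take $k=2$ and $u=c/(b_z\ell)$ with
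$c$ small. For good $z$, the set $\{x\in B_z:\tau^K_{B_z}\le Ku\}$ has measure at most
$c_1b_z/2\le a_z/2$. So $\tau_r^K/K\ge u$ on at least half of $Q_z$, and
\[
Z_r(q)\ge\tfrac12\sum_{\rm good}a_z\Big(\frac c{b_z\ell}\Big)^{1-q}\ge c\,\ell^{q-1}\Sigma.
\]
Together with (\ref{MS}) and (\ref{kac}), this proves (a) for $q>0$.

{\em Part (a) for $q\le0$.} Put $s=1-q$. Take cells of scale $\rho=r/5$, and let $B=B(z,4\rho)$ and
$a=\mu_{2\rho}(z)$. For $x\in Q_z$,
\begin{equation}\label{incl2}
\tau_r^K(x)\le\tau_B^K(x),\qquad a\ge\mu_{r/5}(x).
\end{equation}
For $p>s$, H\"older's inequality, Lemma \ref{slow} and (P) give
\[
\int_{Q_z}\Big(\frac{\tau_r^K}K\Big)^sd\mu\le C\mu(Q_z)^{1-s/p}\Big(\frac\ell a\Big)^s
\le C\ell^sr^{-\alpha s/p}\int_{Q_z}\mu_{r/5}(x)^{-s}d\mu(x).
\]
As $p$ is arbitrary, $Z_r(q)\le r^{-\eps}M_{r/5}(q)$ for every $\eps>0$ and small $r$. Hence
$R_K^\pm(q)\le D^\pm(q)$.

For the converse, fix $\eps\in(0,1)$ and take cells of scale $\rho=r^{1-\eps}$. Given a centre $z$,
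consider the ratios $\mu_{4^{j+1}r}(z)/\mu_{4^jr}(z)$ with $j\ge0$ and $4^{j+1}r\le\rho$. There are
at least $\eps\ell/\log16$ of them, and their product is at most $r^{-\alpha}$ by (P). So there is
$r_z\in[r,\rho/4]$ with
\[
\mu_{4r_z}(z)\le16^{\alpha/\eps}\mu_{r_z}(z).
\]
For $x\in B(z,r_z)$ we have $B(x,r)\subset B(z,2r_z)$. Apply Lemma \ref{fast} to the latter ball,
with $k=2$ and the exponent of (P); the resulting $\kappa$ does not depend on $\eps$. It shows that
$\tau_r^K/K\ge c/(\ell\mu_{r_z}(z))$ on at least half of $B(z,r_z)$, with $c$ depending on $\eps$.
The balls $B(z,r_z)$ are disjoint and $q\le0$, so
\[
Z_r(q)\ge c\ell^{-s}\sum_z\mu_{r_z}(z)^q\ge c\ell^{-s}\sum_z\mu_\rho(z)^q\ge c\ell^{-s}M_{2\rho}(q).
\]
The last step uses $Q_z\subset B(z,\rho)\subset B(x,2\rho)$ for $x\in Q_z$. Thus
$R_K^\pm(q)\ge(1-\eps)D^\pm(q)$, and we let $\eps\to0$.

{\em Part (b).} Sufficiency follows from (a). Suppose that $K\le\kappa\ell$ along a sequence
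$r\to0$, and let $p$ have period $m$. A point within $\frac r2L^{-Km}$ of $p$ is within $r/2$ of $p$
at times $0,m,\dots,Km$, so it has $\tau_r^K\le Km$. By (P),
$Z_r(q)\ge m^{1-q}(\frac r2L^{-Km})^\alpha$ for $q>1$. Hence
\[
(q-1)R_K^-(q)\le\alpha(1+\kappa m\log L),
\]
and $R_K^-(q)<D^-(q)$ for all large $q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{orbit}]
(a) Let the integer $k$ and the exponent $\alpha'$ be large. For the lower bound in
(\ref{sandwich}), take cells of scale $r$. If it fails at $x\in Q_z$, then
$\tau^K_{B(z,2r)}(x)\le Kr^\eps/\mu_{4r}(z)$. When $\mu_{4r}(z)\ge(2r)^{\alpha'}$, Lemma \ref{fast}
bounds the measure of these $x$ by $C(r^\eps\ell)^{k-1}$. Otherwise the whole cell has measure at
most $(2r)^{\alpha'}$.

For the upper bound, take cells of scale $r/5$ and use (\ref{incl2}). If it fails at $x\in Q_z$, then
$\tau_B^K(x)/K>r^{-\eps}/a$. When $a\ge r^{\alpha'}$, Lemma \ref{slow} and Markov's inequality bound
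the measure of these $x$ by $C(r^\eps\ell)^k$. Otherwise the cell has measure at most $r^{\alpha'}$.
Summing over the $O(r^{-\delta})$ cells proves (a).

(b) Let $\gamma_q=\alpha$ if (P) holds, and $\gamma_q=\alpha_q$ otherwise. Fix
$0<\eps<\gamma-\gamma_q$. The mean of $\widehat Z_r$ is $Z_r$. By Markov's inequality and the
Borel--Cantelli lemma, almost surely $\widehat Z_r\le j^2Z_r$ for $r=2^{-j}$ and $j$ large. By the
proof of Theorem \ref{main}, $\widehat Z_r$ is then at most $r^{-\eps}M_r(q)$ if $q>0$, and at most
$r^{-\eps}M_{r/5}(q)$ if $q\le0$.

For a lower bound take cells of scale $\rho=r/20$. Call $z$ {\em heavy} if
$\mu_\rho(z)\ge\rho^{\gamma_q}$, and put $n_z=\lceil r^{-\eps}/\mu_\rho(z)\rceil$, which is then
$o(N)$. By Lemma \ref{slow}, for heavy $z$ the set $\{\tau_{B(z,2\rho)}>n_z\}$ has measure $O(r^p)$
for every $p$. We use this, part (a), a union bound and Borel--Cantelli. Almost surely, for large
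$j$ and all $i<N$, the point $T^ix$ satisfies (\ref{sandwich}) and enters $B(z,2\rho)$ within $n_z$
steps, for every heavy $z$. Each of these balls is therefore visited at least
$Nr^\eps\mu_\rho(z)/4$ times before time $N$.

Let $r'=r/20$ if $q>1$ and $r'=6r$ if $q<1$. If $T^ix\in B(z,2\rho)$ and $y\in Q_z$, then
$B(y,r/20)\subset B(T^ix,r/5)$ and $B(T^ix,5r)\subset B(y,6r)$. So by (\ref{sandwich}) the $i$-th
term of the sum is at least $r^{\eps|q-1|}\mu_{r'}(y)^{q-1}$. By bounded overlap,
\[
\widehat Z_r\ge c\,r^{\eps(1+|q-1|)}\sum_{z\ {\rm heavy}}\int_{Q_z}\mu_{r'}(y)^{q-1}d\mu(y).
\]
Under (P) all centres are heavy, and the sum is $M_{r'}(q)$. Otherwise $q>0$, and the missing
cells are negligible. Indeed, for $q>1$ they contribute at most
$\rho^{\alpha_q-\delta}=\rho^{1+\delta(q-1)}$, while $M_{r'}(q)\ge c\rho^{\delta(q-1)}$ by
(\ref{MS}). For $q<1$ they contribute at most $\rho^{q\alpha_q-\delta}=\rho^q$, while
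$M_{r'}(q)\ge1$. Since $M_r(q)$ is monotone in $r$, any geometric sequence of radii gives the
limits $D^\pm(q)$. Letting $\eps\to0$ along a sequence finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{crit}]
We use the following standard facts \cite{PU}. The inverse branches of $T^n$ are defined on balls
of a fixed radius and contract by $\lambda^{-n}$, and $S_n\varphi$ has bounded variation on their
images, uniformly in $n$. There are finitely many periodic points of each period. One has
$\int f\cdot g\circ T\,d\mu=\int\LL f\cdot g\,d\mu$, and
$\sup|\LL^nf-\int f\,d\mu|\le Ce^{-\beta n}\|f\|$ for some $\beta>0$; in particular (EM) holds.

By mixing, every point has at least two preimages under some fixed iterate of $T$. As $\LL1=1$, it
follows that $e^{S_n\varphi}\le Ce^{-cn}$ for all $n$. So $\chi(p)\ge cm$ if $p$ has least period
$m$. Only finitely many $p$ have $\chi(p)$ below a given bound, and the minimum
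$\Gamma=\Gamma(\kappa)$ is attained.

{\em Lower bound on $Z_r$.} By (\ref{MS}) and (\ref{kac}), $Z_r(q)\ge cM_r(q)$. Let $p$ attain the
minimum, let $m$ be its least period and $h$ the inverse branch of $T^m$ fixing $p$. Put
$U=B(p,r/2)$, so that $hU\subset U$. Points of $h^KU$ have $\tau_r^K\le Km$, and
\[
\mu(h^KU)=\int_Ue^{S_{Km}\varphi\circ h^K}d\mu\ge ce^{-K\chi(p)}\mu(U)=r^{\Gamma+o(1)}.
\]
Hence $Z_r(q)\ge r^{o(1)}\max(M_r(q),r^\Gamma)$.

{\em Upper bound on $Z_r$.} For a ball $B$ and $u\ge1$ put
\[
\Psi_B(u)=\sup_B\sum_{1\le t\le u}\LL^t1_{B\cap\{\tau_B=t\}}.
\]
For $E\subset B$, duality gives $\mu\{x\in B:\tau_B(x)\le u,\ T_Bx\in E\}\le\Psi_B(u)\mu(E)$.
If $\tau_B^K\le u$, each of the $K$ successive return times is at most $u$. Iterating, we get
\begin{equation}\label{psi}
\mu\{x\in B:\tau_B^K(x)\le u\}\le\mu(B)\Psi_B(u)^K.
\end{equation}

Fix $\eps\in(0,1)$ and put $C_2=4+4\lambda/(\lambda-1)$. Let $B=B(z,\rho)$ with
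$2r\le\rho\le C_2r$, and let $b=\mu_{2\rho}(z)+r^\delta$. For $t\le t_0=\lfloor\ell/(2\log L)\rfloor$
the set $T^tB$ has diameter less than $\xi$, so $T^t$ is injective on $B$. Since $\LL$ does not
increase the supremum norm, $\LL^t1_B\le Ce^{-c\min(t,t_0)}$ for all $t$. For $t$ larger than a
suitable multiple of $\ell$, the cut-off $f$ gives $\LL^t1_B\le\LL^tf\le b$. We can therefore choose
$n_*$, depending on $\eps$ but not on $r$ or $z$, so that for small $r$
\begin{equation}\label{tail}
\sum_{n_*<t\le u}\LL^t1_B\le\frac\eps2+ub.
\end{equation}

It remains to treat $t\le n_*$. Take cells of scale $r/2$. If $B(z,2r)$ contains no point
returning to it by time $n_*$, keep this ball and put $\eta_B=\eps$. Otherwise there are $x$ and
$t\le n_*$ with $x,T^tx\in B(z,2r)$. The inverse branch of $T^t$ sending $T^tx$ to $x$ maps the
closed ball of radius $4r\lambda/(\lambda-1)$ about $T^tx$ into itself, and so has a fixed point
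$p$ there. We then replace $B(z,2r)$ by the larger ball $B=B(p,C_2r)$, counted once for each $p$,
and put $\eta_B=e^{-\chi(p)}+\eps$. The number of balls of this second kind is bounded in terms of
$n_*$.

Let $m$ be the least period of such a point $p$. For small $r$, a return to $B$ by time $n_*$ can
only occur at a multiple of $m$. Along these multiples the distance to $p$ does not decrease, so a
{\em first} return by time $n_*$ can only occur at time $m$. Its contribution to $\Psi_B$ is at most
$\sup_Be^{S_m\varphi}\le e^{-\chi(p)}+\eps/2$. With (\ref{tail}), every ball of our family
satisfies $\Psi_B(u)\le\eta_B+ub$.

According to whether $ub\le\eta_B/K$ or not, $(\eta_B+ub)^K$ is at most $e\eta_B^K$ or
$((K+1)ub)^K$. For $K>q$, (\ref{psi}) thus gives
\begin{align*}
\int_B(\tau_B^K)^{1-q}d\mu
&\le(q-1)\mu(B)\int_1^\infty u^{-q}\Big(e\eta_B^K+\min\big(1,((K+1)ub)^K\big)\Big)du\\
&\le C\mu(B)\eta_B^K+CK^{q-1}b^q.
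\end{align*}
Each $B(x,r)$ is contained in a ball of the family. The sum of the $b^q$ is at most $CM_r(q)$, by
bounded overlap and (\ref{MS}), and the sum of the $\mu(B)$ is bounded. Since $K=r^{o(1)}$,
\[
Z_r(q)\le r^{o(1)}\big(M_r(q)+r^{\Gamma_\eps}\big),
\]
where $\Gamma_\eps$ is the smaller of $\kappa\log(1/\eps)$ and
$\inf_p\big(d_\mu(p)-\kappa\log(e^{-\chi(p)}+\eps)\big)$. As $d_\mu(p)\ge0$ and only finitely many
$p$ have $\chi(p)$ below a given bound, $\Gamma_\eps\to\Gamma$ when $\eps\to0$. We conclude that
\[
\frac{\log Z_r(q)}{\log r}=\min\Big\{\frac{\log M_r(q)}{\log r},\Gamma\Big\}+o(1),
\]
which is the theorem.
\end{proof}

To conclude, recurrence times do capture the multifractal spectrum of an exponentially mixing
system, provided one waits for logarithmically many returns. Some {\em limitations} remain. Our
general constant $\kappa_q$ grows exponentially with $q$, whereas the obstruction from periodic
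orbits grows only linearly. Non-positive $q$ requires (P), and slower mixing is not covered.
These seem to be the natural next questions, both for the theory and for the analysis of data.

\end{document}
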